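\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{oprob}[thm]{Open Problem}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title{Queues, Real Time and Three Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper settles how many stacks are needed to implement a queue with a
constant number of stack operations per queue operation in the worst case.
It is known that some constant number of stacks suffices and that two do
not. Here it is shown that three stacks do not suffice either. The lower
bound permits arbitrary encodings of the data, non-uniform machines and a
sublinear amount of additional memory with unrestricted access. An
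implementation with four stacks shows that the bound is exact. As a
consequence, the language of all $x2y$ where $y$ is a prefix of the binary
word $x$ is recognised in real time by a deterministic automaton with four
pushdown stores, but by none with three. The proof feeds incompressible data
to the machine and analyses a scaling limit of the stack heights.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Stacks and queues are the two most elementary storage devices, and the
simulation of one by the other is a standard test of what restricted access
to memory costs. Two stacks implement a queue in constant amortised time.
The task is harder in \emph{real time}, where every single queue operation
has to be completed with a constant number of stack operations. The
simulations of multihead tapes by Fischer, Meyer and Rosenberg \cite{FMR72}
and by Leong and Seiferas \cite{LS81} show that a fixed number of stacks is
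enough. So does the queue of Hood and Melville \cite{HM81}, which is usually
presented with six stacks. In the other direction, Jiang, Seiferas and
Vit\'anyi \cite{JSV97} proved that two single-head tapes, and hence two
stacks, are not enough.

The last result does not cover three stacks, because two tapes cannot
simulate three stacks in real time \cite{Aa74}. The case of three stacks
became widely known when early printings of the textbook of Sedgewick and
Wayne asked for such an implementation \cite[Exercise 1.3.49]{SW11}; see
also the discussion in \cite{SO11}. To the author's knowledge, the question
whether one exists has remained open. It is answered negatively below.

The starting point is the work of Case, Jain, Seah and Stephan
\cite{CJSS13}, who compared tapes, stacks and queues as the memory of
linear-time learners. Their lower bound for one stack rests on the
observation that incompressible data has to be pushed when it arrives and
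then obstructs the access to older data. A machine with several stacks can
dig the older data out again. However, new data keeps arriving while it
digs, and the same observation applies to these arrivals. With three stacks,
they end up mixed into the data being moved and cannot be separated from it
afterwards. To make this precise, a computation is reconstructed from what
passes through an interface, as in the crossing-sequence method \cite{He65}
by which \cite{CJSS13} characterises the automatic functions. Here the
interface is the boundary of a set of points in time.

Section~\ref{se:four} fixes the model and gives an implementation with four
stacks. It is assembled from the incremental copying techniques of
\cite{FMR72,HM81,LS81}. It is included in order to show that the lower bound
is exact, and no priority is claimed for it.

Section~\ref{se:three} contains the main result, the lower bound for three
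stacks. Two ingredients of its proof have direct ancestors.
Claim~\ref{cl:rest} adapts the Anti-Holography Lemma of \cite{JSV97}.
Claim~\ref{cl:cut} counts cells which are written in one period and read in
another, as do the overlap and information transfer arguments of Aanderaa
\cite{Aa74}, of Paul, Seiferas and Simon \cite{PSS81} and of
P\u{a}tra\c{s}cu and Demaine \cite{PD06}. The new step is to pass to a
scaling limit, in which the stored data travels along chains that neither
branch nor merge, and to show that long chains have a bottleneck.
Section~\ref{se:vary} derives the consequences for programs operating on
machine words and for multi-pushdown automata.

\section{Queues and Stacks in Real Time} \label{se:four}

\noindent
The elements to be stored are called \emph{items}; they are binary strings
of a fixed width $w \geq 1$. All memory apart from the stacks is counted as
part of the control state.

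\begin{defn}
A \emph{$k$-stack machine} is a deterministic machine with a finite set of
control states, a finite stack alphabet and $k$ stacks which are initially
empty. In one \emph{step} it does one of the following, as prescribed by its
control state:
\begin{itemize}
\item it pushes a symbol onto one stack and changes its state;
\item it pops one stack and changes its state depending on the symbol
      obtained, or on the stack being empty;
\item it only changes its state.
\end{itemize}
The machine works in \emph{cycles}. In each cycle it receives a command,
updates its control state according to this command, makes some steps and
gives an answer determined by the state reached. It has \emph{delay} $c$ iff
it makes at most $c$ steps in every cycle.

The machine \emph{implements a queue} iff it accepts the commands ``enqueue
$a$'', for items $a$, and ``dequeue'', and answers each dequeue with the
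oldest item not yet dequeued, or with ``empty'' if there is none.
\end{defn}

\begin{exa}
The usual implementation with two stacks pushes new items onto the first
stack and takes old items from the second. Whenever the second stack runs
out, the first one is poured into it. Each item is handled a constant number
of times. However, a dequeue following $n$ initial enqueues takes at least
$n$ steps, so the delay is unbounded.
\end{exa}

\noindent
The long pause can be avoided by preparing the next front part of the queue
while the current one is still in use.

\begin{thm} \label{th:four}
There is a constant $c$ such that, for every $w$, a queue is implemented by
a $4$-stack machine of delay $c$ whose stack symbols and control states have
$O(w)$ bits.
\end{thm}

\begin{proof}
One stack serves the dequeues. The other three build its replacement from a
log of the commands. Commands arriving in the meantime are mixed into the
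log and sorted out afterwards. The details follow.

An \emph{entry} is an item or a \emph{token}; a token records a successful
dequeue. A \emph{log} is a chronological list of entries. It represents the
queue obtained from its items by deleting as many of the oldest ones as
there are tokens. The stacks carry the names $F,N,P,Q$, which are permuted
from time to time. The computation is divided into \emph{epochs}. At the
start of an epoch, $F$ holds an initial part of the queue with the oldest
item on top, $P$ holds a log representing the whole queue with the newest
entry on top, and $N$ and $Q$ are empty.

An epoch consists of \emph{passes} $0,1,2,\ldots$. In a pass, the entries of
$P$ are popped one by one and, unless stated otherwise, pushed onto $Q$.
When $P$ is empty, $P$ and $Q$ exchange their names and the pass ends. The
entries present at the start of the epoch have \emph{generation} $0$. A
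command arriving during pass $p$ is recorded by pushing its item or a token
onto $Q$, with generation $p+1$. A dequeue is answered by popping $F$; if
$F$ is empty, the answer is ``empty'' and no token is recorded. The passes
have the following special tasks.
\begin{itemize}
\item In pass $0$, every item taken from $P$ is also copied onto $N$.
\item In pass $1$, every token taken from $P$ and every newly recorded token
      causes one pop of $N$. At the end of this pass, $F$ and $N$ exchange
      their names.
\item In pass $2$, first $N$ is emptied. Then $P$ is processed, and the
      tokens taken from it go onto $N$ instead of $Q$.
\item In pass $p \geq 3$, the entries of generation $p-3$ go onto $N$
      instead of $Q$. In pass $3$ only, an item which finds a token on top
      of $N$ is discarded together with this token.
\end{itemize}
The epoch ends with the first pass $p \geq 3$ after which $P$ and $Q$ are
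both empty. Then $N$ and $P$ exchange their names. In any pass, $P$ contains
at most four consecutive generations, so it suffices to store generations
modulo $4$.

Say that the machine \emph{fails} if a command arrives while $F$ is empty
and the queue is not. Until a failure occurs, the following holds by
induction. From the end of pass $1$ of one epoch to the end of pass $1$ of
the next, $F$ holds exactly those items of the current queue which were
enqueued before the former epoch began. (The computation is thought of as
preceded by an epoch of length zero.) Indeed, pass $0$ places the items of
generation $0$ on $N$, oldest on top. Pass $1$ removes one of them for each
token of generation at most $2$. All these tokens stand for dequeued items
of generation $0$, as $F$ contains no younger items at that time. So exactly
the right items remain.

The same tokens are placed on $N$ in pass $2$. Every pass reverses the order
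of the entries it moves. Generation $g$ is popped newest first in pass $g$
and therefore oldest first in pass $g+3$. Hence pass $3$ cancels all these
tokens against the oldest items, and the remaining entries reach $N$ in
chronological order. Thus the next epoch starts in the required form.

It remains to schedule the work so that no failure occurs. A \emph{move} is
the treatment of one entry of $P$, the removal of one item while emptying
$N$, or the completion of a pass or of that emptying. A move takes a bounded
number of steps. After each command, the machine makes $500$ moves.

Consider an epoch which starts with a queue of length $q$ and a log of
length $L \geq q$, and which has so far received $a$ commands. Each entry is
treated at most four times, at most $q$ items are removed while emptying
$N$, and each completed pass after pass $3$ has treated an entry. So the
number of moves made so far in this epoch is at most
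\begin{equation} \label{eq:moves}
  9(L+a)+5.
\end{equation}
For a complete epoch this gives $500(a-1) \leq 9(L+a)+5$ and hence
$a \leq L/50+2$.

It follows by induction that $L \leq 2q+10$ at the start of every epoch. To
see this, let $q',L'$ be the values for the next epoch. Then $q \leq q'+a$,
so $a \leq (2q'+2a+10)/50+2$ and $a \leq q'/24+3$. The new log has at most
$a$ tokens, whence $L' \leq q'+2a \leq 2q'+10$.

Now suppose that there is a first failure. Let $q$ and $L$ belong to the
last epoch whose pass $1$ has been completed. Let $k$ be the number of
commands received since the start of that epoch, not counting the present
one. Since then, all $q$ items have been dequeued and another item has been
enqueued. So $k \geq q+1$ and $L \leq 10k$. The machine has made at least
$500k$ moves in this period, all of them in that epoch and the next. By
\eqref{eq:moves}, it has made at most $2(9(L+k)+5) \leq 208k$ moves, a
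contradiction.
\end{proof}

\begin{rem}
In pass $0$ every stack has a role of its own: one keeps the front
accessible, one is read and two are written. This permits a clean copy of
the old data to go onto one stack while the arrivals go onto another. The
next section shows that one cannot do without this possibility.
\end{rem}

\section{Three Stacks and Incompressible Data} \label{se:three}

\noindent
The lower bound uses only the following property of a queue.

\begin{defn} \label{de:access}
A machine of delay $c$ \emph{keeps prefixes accessible up to $n$} iff the
following holds whenever $1 \leq d \leq t \leq n$. After the machine has
been started and items $x_1,\ldots,x_t$ have been enqueued, the tuple
$(x_1,\ldots,x_d)$ is uniquely determined by $d$, the control state and the
top $cd$ symbols of each stack (the whole stack, if it is shorter).
\end{defn}

\noindent
Every implementation of a queue has this property, since $d$ dequeues would
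produce $x_1,\ldots,x_d$ within $cd$ steps. Given the machine and $n$, the
tuple can be computed from the listed data by exhaustive search.

Some standard tools are recalled next. The Kolmogorov complexity $C(u|y)$ is
the length of a shortest program which produces $u$ from $y$ on a fixed
universal machine; see \cite{LV08}. For all $\ell$ and $y$ there is a
$u \in \{0,1\}^\ell$ with $C(u|y) \geq \ell$. Symmetry of information states
that
\[
  C(u,v\,|\,y) = C(u\,|\,y) + C(v\,|\,u,y) \pm O(\log(|u|+|v|+2)).
\]

The Lebesgue measure of a set $E$ of reals is written $|E|$. A Lipschitz
function $H$ of one variable is differentiable almost everywhere, and for
Borel sets $E$ it satisfies the area formula
\begin{equation} \label{eq:area}
  \int_E |H'(u)|\,du = \int \#\{u \in E : H(u)=y\}\,dy;
\end{equation}
see \cite[Chapter 3]{EG92}. Furthermore, injective Borel maps send Borel
sets to Borel sets \cite[Section 15.A]{Ke95}.

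\begin{thm} \label{th:three}
For every integer $c \geq 1$ there is a $\delta>0$ such that the following
holds for all $w \geq 1$ and $n \geq 1/\delta$. No $3$-stack machine of
delay $c$ with at most $2^{cw}$ stack symbols and at most $2^{\delta nw}$
control states keeps prefixes accessible up to $n$.
\end{thm}

\begin{proof}
The machine is given a long incompressible sequence of items, and its stack
heights are viewed on a large scale. Claim~\ref{cl:rest} shows that at
almost every time one stack is at rest. Claim~\ref{cl:cut} bounds the
information which can pass out of a set of times. Together they yield
Claim~\ref{cl:transfer}: whatever is popped from one stack has only one
other stack to go to. The items arriving at that time must go to the same
place, and Claim~\ref{cl:neck} deduces that data which has been moved often
has passed through a narrow bottleneck. So the first items cannot be kept
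near the top by moving them again and again. At the end it is shown that
they cannot be kept there by leaving them in place either.

Suppose that the theorem fails for some $c$. For each
$\delta = 1,\frac12,\frac13,\ldots$ choose a counterexample $M$ with
parameters $w$ and $n$, and put $s = \lceil n\sqrt{\delta}\,\rceil$. Along
this sequence,
\[
  s \geq \sqrt n \to \infty, \qquad n/s \to \infty, \qquad \delta n = o(s).
\]
Hence a control state, or a number bounded by a polynomial in $nw$, can be
written with $o(sw)$ bits. All asymptotic notation below refers to this
sequence, with any real parameters and finite families of intervals held
fixed. All complexities are tacitly conditioned on $M,w,n,s$.

Choose items $x_1,\ldots,x_n$ with $C(x_1 \ldots x_n) \geq nw$. Let
$Z \subseteq \{1,\ldots,n\}$ be a union of a bounded number of intervals.
One can describe the whole sequence by the endpoints of $Z$, the items
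outside $Z$ and a program computing the other items from these. Therefore
\begin{equation} \label{eq:random}
  C\big((x_\nu)_{\nu \in Z} \,\big|\, (x_\nu)_{\nu \notin Z}\big)
  \geq \#Z \cdot w - o(sw).
\end{equation}

Let $M$ enqueue $x_1,\ldots,x_n$, with every cycle padded to exactly $c$
steps. Let $h_i(\tau)$ be the height of stack $i$ after $\tau$ steps.
Consider the function which maps $\tau/(cs)$ to $h_i(\tau)/(cs)$, is linear
in between and is constant after the end of the run. These functions are
$1$-Lipschitz. By the Arzel\`a--Ascoli theorem, one can pass to a
subsequence on which they converge, uniformly on bounded intervals, to
functions $H_1,H_2,H_3 : [0,\infty) \to [0,\infty)$ with
\begin{equation} \label{eq:lip}
  H_i(0)=0 \quad\text{and}\quad \sum_{i=1}^3 |H_i(u)-H_i(v)| \leq |u-v|.
\end{equation}
A real \emph{time} $u$ corresponds to the end of cycle $\lfloor us \rfloor$,
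and an interval of times corresponds to the cycles between its endpoints.
As $n/s \to \infty$, every fixed time eventually lies within the run.

\begin{clm} \label{cl:rest}
If $H_1,H_2,H_3$ are differentiable at a time $t>0$, then $H_i'(t)=0$ for
some $i$.
\end{clm}

\noindent
Otherwise there is a $\gamma>0$ with $|H_i'(t)| \geq 4\gamma$ for all $i$.
Put $\lambda = c(c+3)$ and choose an integer $m > 2\lambda/\gamma$. Choose
$r>0$ so small that $\gamma r \leq t$ and
\[
  |H_i(v)-H_i(t)-H_i'(t)(v-t)| \leq \gamma r\,2^{-m-2}
\]
for all $i$ and all $v \in [t,t+r]$. For $l=0,\ldots,m$, divide $[t,t+r]$
into $2^l$ equal intervals, called the intervals of \emph{rank} $l$. If $J$
is one of these intervals and $u$ is its midpoint, then for every $i$
\begin{equation} \label{eq:dip}
  H_i(u) - \min_J H_i \;\geq\; 2\gamma|J| - \gamma r\,2^{-m-1}
  \;>\; \gamma|J|.
\end{equation}

Let $Y(J)$ be the record of the steps made during $J$. For each step it
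tells which stack, if any, was changed, whether by a push or a pop, and
which symbol was involved. This takes at most $cw+3$ bits per step and thus
at most $\lambda w$ bits per cycle. Let $p_l$ consist of the first
$d_l = \lfloor \gamma r 2^{-l} s \rfloor$ items.

Suppose that $J$ has rank $l$. Far enough along the sequence,
\eqref{eq:dip} implies that, at the midpoint of $J$, the top $cd_l$ cells of
each stack lie above the least height which this stack has during $J$. Each
of these cells is therefore pushed or popped during $J$, and its position
and content can be read off from $Y(J)$. Together with the control state at
the midpoint, they determine $p_l$. Thus $C(p_l\,|\,Y(J)) = o(sw)$.

If $l<m$ and $J',J''$ are the halves of $J$, then symmetry of information
gives
\begin{align*}
  C(p_l\,|\,p_{l+1}) + C(Y(J)\,|\,p_l)
  &\leq C(p_l,Y(J)\,|\,p_{l+1}) + o(sw) \\
  &\leq C(Y(J)\,|\,p_{l+1}) + o(sw) \\
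  &\leq C(Y(J')\,|\,p_{l+1}) + C(Y(J'')\,|\,p_{l+1}) + o(sw).
\end{align*}
By \eqref{eq:random}, the first term is at least
$\gamma r 2^{-l-1} sw - o(sw)$. Let $W_l$ be the sum of $C(Y(J)\,|\,p_l)$
over the intervals $J$ of rank $l$. Summation yields
$W_{l+1} \geq W_l + \gamma r sw/2 - o(sw)$ and so
$W_m \geq m\gamma r sw/2 - o(sw)$. On the other hand, the lengths of the
records give $W_m \leq \lambda r sw + o(sw)$. This contradicts the choice of
$m$, and Claim~\ref{cl:rest} follows.

\medskip
The next task is to describe what becomes of the stack cells in the limit.
Apply \eqref{eq:area} to bounded intervals and to the set where $H_i'$ is
zero or undefined. It follows that almost every $y>0$ has the following
property: the set $H_i^{-1}(y)$ is finite in every bounded interval, and
$H_i'$ exists and is nonzero at each of its points. For each $i$, fix a
Borel set of such \emph{levels} $y$ whose complement in $(0,\infty)$ is
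null. The function $H_i$ crosses each of these levels alternately upwards
and downwards, beginning upwards.

A \emph{grain} of stack $i$ is an upward crossing of one of these levels.
The grain is \emph{born} at the time of this crossing and \emph{dies} at the
next crossing of the same level. If there is no further crossing, it is
\emph{immortal}. It is \emph{alive} from its birth up to, but not including,
its death. The \emph{mass} of a set $S$ of grains is
\[
  \mu(S) = \sum_{i=1}^3 \int
  \#\{\text{grains in $S$ of stack $i$ and level $y$}\}\,dy .
\]
A grain is identified with its stack number and its time of birth. On each
stack, the map from births to deaths is a partial injective Borel map.
Hence all sets of grains and times formed below are Borel. By
\eqref{eq:area} and \eqref{eq:lip},
\begin{equation} \label{eq:mass}
  \mu(\{\text{grains which are born or die in $E$}\}) \leq |E|
\end{equation}
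for every Borel set $E$ of times.

Let $\Top(t,d)$ be the set of grains which are alive at time $t$ and whose
level is at least $H_i(t)-d$, where $i$ is their stack. At any time, at most
one grain per stack and level is alive, and its level is at most the height
of that stack. So $\mu(\Top(t,d)) \leq 3d$.

\begin{clm} \label{cl:cut}
Let $0<d \leq t$ and let $X \subseteq [0,t]$ be a Borel set. Say that a
grain \emph{leaves} $X$ iff it is born in $X$ and either dies in
$[0,t] \setminus X$ or belongs to $\Top(t,d)$. Then
\[
  |X \cap [0,d]| \;\leq\; c^2 \cdot \mu(\{\text{grains leaving $X$}\}).
\]
\end{clm}

\noindent
First let $X$ be a finite union of intervals, and let $\beta$ be the mass of
the grains leaving it. In the actual run of $M$, call a cell \emph{leaving}
iff it is pushed during $X$ and either is popped during $[0,t] \setminus X$
or is among the top $c\lfloor ds \rfloor$ cells of its stack at time $t$.

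The number of leaving cells is $\beta cs + o(s)$. To see this, fix a stack
$i$ and write $\ell(a,b) = \min_{[a,b]} H_i$. This is the mass of the grains
of stack $i$ which are born by time $a$ and are still alive at time $b$.
Thus, for $a \leq a' \leq b \leq b'$, those born in $(a,a']$ and dying in
$(b,b']$ have mass
\[
  \ell(a',b)-\ell(a,b)-\ell(a',b')+\ell(a,b').
\]
Similarly, those born by time $a \leq t$ and belonging to $\Top(t,d)$ have
mass
\[
  \max\big\{0,\ \ell(a,t)-\max\{0,H_i(t)-d\}\big\}.
\]
The same formulas, applied to the actual heights, count the corresponding
cells. The number $\beta$ is a fixed finite sum and difference of such
expressions, and they are continuous under uniform convergence. This proves
the stated count.

Now suppose that the items arriving outside $X$ are given. Supply the
following advice:
\begin{itemize}
\item the numbers $\lfloor ds \rfloor$ and $\lfloor ts \rfloor$;
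\item for each interval of $X$, its first and last cycle, the control state
      at its end, and the least and the final height of each stack in it;
\item the contents of the leaving cells, in the order in which they are
      needed below.
\end{itemize}
This advice has $c^2\beta sw + o(sw)$ bits.

The run up to time $t$ can now be simulated. An interval of $X$ is skipped
by cutting each stack down to its least height, filling it with question
marks up to its final height and setting the control state. All other cycles
are simulated step by step. Whenever a question mark is popped, it is a
leaving cell and its content is taken from the advice. At time $t$, the
question marks among the top $c\lfloor ds \rfloor$ cells of the stacks are
resolved in the same way. By Definition~\ref{de:access}, one obtains the
first $\lfloor ds \rfloor$ items, and in particular those arriving in
$X \cap [0,d]$. So \eqref{eq:random} gives $|X \cap [0,d]| \leq c^2\beta$.

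For a general $X$ and any $\eta>0$, choose a finite union of intervals
$X' \subseteq [0,t]$ whose symmetric difference with $X$ has measure below
$\eta$. A grain which leaves $X'$ but not $X$ is born or dies in this
symmetric difference. By \eqref{eq:mass}, the inequality for $X'$ implies
the one for $X$ up to an error of $(c^2+1)\eta$. As $\eta$ is arbitrary,
Claim~\ref{cl:cut} follows.

\medskip
A \emph{transfer time} is a time at which exactly one grain dies and exactly
one grain is born. The second grain is then the \emph{successor} of the
first, and the first is the \emph{predecessor} of the second. Every grain
has at most one successor and at most one predecessor. The next claim is the
place where a fourth stack would invalidate the argument.

\begin{clm} \label{cl:transfer}
The grains which die at a time that is not a transfer time have mass zero.
\end{clm}

\noindent
Let $X$ be the set of times in $[0,t]$ at which no grain is born. No grain
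leaves $X$, so Claim~\ref{cl:cut} with $d=t$ gives $|X|=0$. Hence at almost
every time some grain is born.

At any time, each stack accounts for at most one birth or death, and a stack
whose height has derivative zero accounts for none. By Claim~\ref{cl:rest},
at almost every time there are at most two births and deaths in total.
Outside a null set, every time with a death is therefore a transfer time.
Now Claim~\ref{cl:transfer} follows from \eqref{eq:mass}.

\begin{clm} \label{cl:neck}
Let $S$ be a Borel set of grains which are alive at a time $t>0$ and each of
which has an $m$-th predecessor. Let $S_k$ be the set of their $k$-th
predecessors. Then
\[
  \mu(S_1)+\mu(S_2)+\ldots+\mu(S_m) \leq c^2\mu(S).
\]
\end{clm}

\noindent
Among the iterated successors of a grain, at most one is alive at time $t$.
So the sets $S_0=S,S_1,\ldots,S_m$ are pairwise disjoint. Let
$X \subseteq [0,t]$ be the set of times at which the grains of
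$S_1 \cup \ldots \cup S_m$ die. By \eqref{eq:mass}, the sum in the claim is
at most $|X|$.

All times in $X$ are transfer times, so the grains born in $X$ are exactly
those of $S_0 \cup \ldots \cup S_{m-1}$. Apart from the grains of $S_0$,
they die in $X$. Thus only grains of $S$ can leave $X$, and
Claim~\ref{cl:cut} with $d=t$ gives $|X| \leq c^2\mu(S)$. This proves
Claim~\ref{cl:neck}.

\medskip
The claims are now combined. Let $I$ be the set of immortal grains of those
stacks $i$ for which $\liminf_{t\to\infty} H_i(t)$ is finite. The immortal
grains of such a stack have distinct levels, all bounded by this lower
limit. So $\mu(I)<\infty$. Fix
\[
  m = 6c^4 \quad\text{and}\quad d > 2c^2\mu(I).
\]
A grain outside $I$ either dies or lies on a stack whose height tends to
infinity. In both cases it is outside $\Top(t,d)$ for all sufficiently
large $t$.

Call a grain a \emph{near descendant} of the time $u$ iff it is obtained
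from a grain born at $u$ by taking the successor fewer than $m$ times,
possibly not at all. Let $U_t$ be the set of those $u \in [0,d]$ which have
no near descendant in $\Top(t,d) \setminus I$. Each $u \in [0,d]$ has at
most $3m$ near descendants and thus belongs to $U_t$ for all sufficiently
large $t$. By dominated convergence,
\begin{equation} \label{eq:limit}
  \lim_{t\to\infty} |U_t| = d.
\end{equation}

Fix $t \geq d$, and let $S$ consist of the grains in $\Top(t,d)$ which have
an $m$-th predecessor. By Claim~\ref{cl:neck}, there is a
$k \in \{1,\ldots,m\}$ with $\mu(S_k) \leq 3c^2d/m$. Call a sequence
$g_0,\ldots,g_l$ of grains, with $l \geq 0$, a \emph{route} iff $g_0$ is
born in $U_t$, each further grain is the successor of the one before, and
none of $g_0,\ldots,g_{l-1}$ is in $S_k$. Let $X$ consist of $U_t$ and of
all times in $[0,t]$ at which the last grain of a route is born.

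Every grain $g$ born in $X$ is the last grain $g_l$ of a route. This is
clear for births in $U_t$. All other times in $X$ are transfer times, at
which only one grain is born. Suppose that such a grain $g$ leaves $X$ and
is not in $S_k \cup I$. There are two cases.

First, $g \in \Top(t,d)$. By the definition of $U_t$, one has $l \geq m$.
Then $g \in S$ and $g_{l-k} \in S_k$, which is impossible for a route.

Second, $g$ dies in $[0,t] \setminus X$. If this happened at a transfer
time, then the route could be extended by the successor of $g$, and the time
of death would be in $X$. So $g$ belongs to the set of mass zero from
Claim~\ref{cl:transfer}.

Consequently, the grains leaving $X$ have mass at most $\mu(S_k)+\mu(I)$.
Claim~\ref{cl:cut} yields
\[
  |U_t| \;\leq\; c^2\big(\mu(S_k)+\mu(I)\big)
  \;\leq\; \frac{3c^4d}{m} + c^2\mu(I)
  \;=\; \frac d2 + c^2\mu(I).
\]
The right-hand side is smaller than $d$ and does not depend on $t$. This
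contradicts \eqref{eq:limit} and proves the theorem.
\end{proof}

\section{Varying the Machine Model} \label{se:vary}

\noindent
Theorem~\ref{th:three} places no restriction on how the data is encoded or
on the computation done inside the control. It therefore applies to the
usual formulations of the problem. The first of these concerns programs
which have, besides their stacks, some variables and counters.

\begin{thm} \label{th:program}
Consider a deterministic program which implements a queue for up to $n$
items of $w(n) \geq 1$ bits. Suppose that it uses three stacks with entries
of $O(w(n))$ bits, and $o(n \cdot w(n))$ bits of other memory. Then its
worst-case number of stack operations per queue operation tends to infinity
with $n$. This holds even if all enqueues precede all dequeues. With four
stacks, a constant number of stack operations and $O(w(n))$ bits of other
memory suffice.
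\end{thm}

\begin{proof}
Suppose that the number of stack operations has a common bound for
infinitely many $n$. For each such $n$, take the other memory as the control
state. This gives machines which keep prefixes accessible up to $n$ and
which, for one constant $c$, have delay $c$ and at most $2^{cw(n)}$ stack
symbols. They have $2^{o(n \cdot w(n))}$ control states, so for large $n$
they contradict Theorem~\ref{th:three}. The last statement is
Theorem~\ref{th:four}.
\end{proof}

\noindent
The second formulation concerns the recognition of languages. A
deterministic multi-pushdown automaton works in real time iff it spends a
bounded number of steps on each input symbol and then indicates by its state
whether the input read so far is accepted. The following language is the one
for which \cite{JSV97} rules out two tapes.

\begin{thm}
The language $\{x2y : x \in \{0,1\}^* \text{ and $y$ is a prefix of $x$}\}$
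is recognised in real time by a deterministic automaton with $k$ pushdown
stores iff $k \geq 4$.
\end{thm}

\begin{proof}
With four stores, the automaton enqueues the bits of $x$ and compares each
bit of $y$ with the answer to a dequeue.

Suppose that three stores suffice, with delay $c$. Regard reading a bit of
$x$ as enqueuing an item of width $1$. For $1 \leq d \leq |x|$, the prefix
of $x$ of length $d$ is the only $y \in \{0,1\}^d$ for which $x2y$ is
accepted. Reading $2y$ takes at most $c(d+1) \leq 2cd$ steps. Viewed as a
machine of delay $2c$, the automaton therefore keeps prefixes accessible up
to every $n$. Its control and its stack alphabet are fixed. After enlarging
$c$ if necessary, this contradicts Theorem~\ref{th:three}.
\end{proof}

\begin{rem}
For the learners of \cite{CJSS13}, two stacks are as powerful as one queue.
This is consistent with the results above. Those learners only need every
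stored datum to be replayed infinitely often, and the order of the replay is
immaterial. The lower bound concerns the obligation to have the oldest data
ready at every moment.
\end{rem}

\noindent
The proof of Theorem~\ref{th:three} passes to a limit and gives no explicit
dependence of $\delta$ on $c$. In particular, it gives no rate of growth in
Theorem~\ref{th:program}.

\begin{oprob}
How fast does the least possible delay of a three-stack queue grow with the
number of items?
\end{oprob}

\section{Conclusion}

\noindent
A queue can be implemented in real time with four stacks and cannot be
implemented in real time with three. The obstruction already appears when a
sequence of enqueues is followed by a sequence of dequeues. It persists
under arbitrary encodings and in the presence of sublinear additional
memory.

On a large scale, one stack has to rest in order to keep the front of the
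queue accessible. If only two other stacks are available, then moving old
data mixes it permanently with the incompressible data arriving at the same
time. A fourth stack allows the two to be kept apart. How much delay is
needed to compensate for its absence remains open.

\end{document}
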